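\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Hdr}{H_{\mathrm{dR}}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Effective de Rham Cohomology -- The Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor depending only on $p$, the degree needed to
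represent the algebraic de Rham cohomology $\Hdr^p(X)$ of smooth
hypersurfaces $X$ of degree $d$ in $\C^n$. Forms of degree
$2(p+1)d^{\min\{n,p+2\}}$ always suffice, and the exponent is optimal for all
$n\ge2$ and $p<n$. For smooth affine varieties of dimension $m$ and degree $D$
in any codimension, we prove the bounds $2(p+1)D^{m+1}$ and $C_mD^{p+3}$. The
first exponent is optimal for $p\ge m-1$, and the second exceeds the optimal
one by at most $1$.
\end{abstract}

\section{Introduction}
By a theorem of Grothendieck \cite{gro}, every complex cohomology class of a
smooth variety $X\subseteq\C^n$ contains a differential form
$$
\om=\sum_{i_1<\cdots<i_p}\om_{i_1\cdots i_p}\,\ud X_{i_1}\wedge\cdots\wedge\ud X_{i_p}
$$
with polynomial coefficients. Let $\deg\Hdr^p(X)$ be the least degree in which
such forms represent all classes. Scheiblechner \cite{sch:hyp,sch:gen} bounded
this number in terms of the degree and the dimension of $X$. We find its true
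order of growth for hypersurfaces, and we come within one power of the degree
for all other smooth varieties.

\subsection{Motivation}
A degree bound confines the search for generators of the cohomology to a
finite-dimensional space of forms, and the exponent in the bound governs the
size of this space. Such bounds are also needed to write down Gauss-Manin
connections. This is how the question arose from the work \cite{bny} on the
infinitesimal Hilbert 16th problem, see \cite{sch:hyp}. For both purposes one
would like to know how much of the known bounds is really necessary.

\subsection{Known Cases}\label{ss:known}
For a smooth hypersurface of degree $d\ge3$ in $\C^n$, the main theorem of
\cite{sch:hyp} gives
$$
\deg\Hdr^p(X)\le(p+1)(d+1)(2d^n+d)^{p+1}=d^{\Oh(pn)}.
$$
For a smooth variety of dimension $m$ and degree $D$, the bound of
\cite{sch:gen} is
$$
2^{2pm+6m+2}p^{2pm+6m+1}D^{4pm+10m+1}+D^{m+1}.
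$$
These are the best general bounds known to us. Better ones are available in
special cases. If the projective closure of $X$ is smooth, there is a bound
linear in $D$ \cite{sch:reg}. For $p=0$, Koll\'ar's Nullstellensatz for
arbitrary ideals \cite{kol:99} gives $(n+1)D^2/4$, which is sharp up to the
factor $n+1$ \cite{sch:gen}. We are not aware of earlier lower bounds of
higher order for $p>0$.

\subsection{Main Results}
Let $n\ge2$, $0\le p<n$, and $d\ge6$, and put $r:=\min\{n,p+2\}$. We prove that
$$
\frac{r-1}{2}\Big\lfloor\frac d3\Big\rfloor^{r}
\ \le\ \max_X\ \deg\Hdr^p(X)\ \le\ 2(p+1)\,d^{r},
$$
where $X$ runs over the smooth hypersurfaces of degree at most $d$ in $\C^n$
(Theorems~\ref{thm:hyp} and~\ref{thm:lower}). The upper bound holds for all
$d\ge3$. In particular, for fixed $p$ the degrees are polynomial in $d$,
uniformly in $n$, while in the top cohomology exponential growth in $n$ cannot
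be avoided.

For a smooth affine variety of pure dimension $m\ge1$ and degree $D$ we prove
$$
\deg\Hdr^p(X)\le2(p+1)D^{m+1}\qquad\text{and}\qquad
\deg\Hdr^p(X)\le C_mD^{p+3},
$$
where $C_m$ depends only on $m$ (Theorems~\ref{thm:gen} and~\ref{thm:low}).
The hypersurface examples show that the exponent $m+1$ is optimal for
$p\ge m-1$. For $1\le p\le m-2$ the optimal exponent lies between $p+2$ and
$p+3$. We expect it to be $p+2$, but we do not prove this.

\section{Preliminaries}
Let $A:=\C[X_1,\ldots,X_n]$. As in \cite{sch:hyp}, we count differentials in
the degree, so that $\deg(a\,\ud X_{i_1}\wedge\cdots\wedge\ud X_{i_p})=\deg a+p$.
We put $\deg(\alpha/f^s):=\deg\alpha-s\deg f$. The degree of a form on a
variety $X\subseteq\C^n$ is the least degree of a lift to $\C^n$. Neither
$\ud$ nor pull-back by a linear map increases degrees. Varieties may be
reducible, and all cohomology has complex coefficients.

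We use two versions of the effective Nullstellensatz.
\begin{itemize}
\item[(N1)] (Koll\'ar \cite{kol:88}.) Let $K$ be a field, $k\ge2$, and $d\ge3$.
If $f_i\in K[X_1,\ldots,X_k]$ have degree $\le d$ and generate the unit ideal,
then $1=\sum g_if_i$ with $\deg(g_if_i)\le d^k$.
\item[(N2)] (Jelonek \cite{jel}, see also \cite[\S2.1]{sch:gen}.) Let
$X\subseteq\C^n$ have dimension $m\ge1$ and degree $D$. If polynomials $f_i$
of degree $\le d$ have no common zero on $X$, where $d\ge1$, then
$1=\sum g_if_i$ on $X$ with $\deg(g_if_i)\le2Dd^m$.
\end{itemize}

We also need two facts on complements of hypersurfaces, both of which are used
in \cite{sch:hyp}. The first follows from the theorem of Deligne and Dimca
\cite{ded}, see \cite[Corollary 6.1.32]{dimca}. For $f\in A\setminus\{0\}$,
each class in $\Hdr^q(\C^n\setminus\mZ(f))$ has a representative
\begin{equation}\label{eq:GDD}
\om=\alpha/f^q,\qquad\alpha\in\Om^q_A,\qquad\deg\om\le q.
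\end{equation}
The second comes from the Gysin sequence. If $f$ is squarefree and $X=\mZ(f)$
is smooth, then
$$
\Res\colon\Hdr^{p+1}(\C^n\setminus X)\longrightarrow\Hdr^p(X)
$$
is an isomorphism. It sends the class of a closed form
$\frac{\ud f}f\wedge\beta+\gamma$, with $\beta$ and $\gamma$ polynomial, to
the class of $\beta|_X$.

\section{Effective Residue Map}
Let $n\ge2$ and $d\ge3$. Let $f\in A$ be squarefree of degree at most $d$,
with $X=\mZ(f)$ smooth. For $1\le q\le n$ put
$$
N_q:=2d^{\min\{n,q+1\}}-1.
$$
In \cite{sch:hyp}, each order of the pole multiplies the bound on the degree
of the residue by $2d^n+d$. We show that it only adds $N_q$.

\begin{theorem}\label{thm:res}
Let $\om=\alpha/f^s$ be a closed $q$-form with $\alpha\in\Om^q_A$ and $s\ge1$.
Then $\Res[\om]$ has a representative of degree at most $\deg\om+sN_q$.
\end{theorem}

We use the pole reduction of Griffiths \cite{gri}, which requires dividing
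forms by $\ud f$. The point is that dividing $q$-forms only involves the
singularities at infinity in codimension at most $q$.

Let $S:=\C[X_0,\ldots,X_n]$, let $F\in S$ be the homogenization of $f$, and put
$$
R:=S/(F),\qquad J:=(\partial_1F,\ldots,\partial_nF)R.
$$
The ring $R$ is Cohen-Macaulay, and $X_0$ is a nonzerodivisor in it. Since $X$
is smooth, $J$ contains a power of $X_0$.

\begin{lemma}\label{lem:height}
For $1\le q<n$, the ideal $\mathfrak a_q:=(J:X_0^{d^{q+1}})$ of $R$ is the
unit ideal or has height greater than $q$.
\end{lemma}
\begin{proof}
Otherwise $\mathfrak a_q$ has a minimal prime of height $\le q$. Its preimage
$\mathfrak p\subseteq S$ is homogeneous and contains $F$ and $X_0$, so its
height $k$ satisfies $2\le k\le q+1\le n$. After renumbering $X_1,\ldots,X_n$,
we may assume that $X_k,\ldots,X_n$ are algebraically independent modulo
$\mathfrak p$. With $K:=\C(X_{k+1}/X_k,\ldots,X_n/X_k)$ we then have
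$$
S\subseteq S':=K[X_0,\ldots,X_k]\subseteq S_{\mathfrak p}.
$$
In the polynomial ring $S'$, the elements $F,\partial_1F,\ldots,\partial_nF$
are forms of degree $\le d$, and their ideal contains a power of $X_0$. Set
$X_0=1$, apply (N1) over $K$, and homogenize. This shows that the ideal
contains $X_0^{d^k}$. Hence $X_0^{d^{q+1}}\in JR_{\mathfrak p}$, which
contradicts $\mathfrak a_q\subseteq\mathfrak pR$.
\end{proof}

Let $K^\bullet$ be the exterior algebra over $R$ on $\ud X_1,\ldots,\ud X_n$,
with differential given by multiplication with
$\ud'F:=\sum_{i\ge1}\partial_iF\,\ud X_i$. This is a Koszul complex, so $J$
annihilates its cohomology modules $H^q$. Annihilators of the kind used in the
next proof go back to Roberts \cite{rob}.

\begin{lemma}\label{lem:koszul}
We have $X_0^{N_q}H^q=0$ for $1\le q\le n$.
\end{lemma}
\begin{proof}
By (N1) we have $X_0^{d^n}\in J$, which settles the case $q=n$. Also $H^0=0$,
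since $H^0\subseteq R$ is killed by a nonzerodivisor. We use induction on $q$,
and assume $1\le q<n$. Put $\mathfrak a:=\mathfrak a_q$. Then
$$
X_0^{d^{q+1}}H^q\subseteq H^0_{\mathfrak a}(H^q).
$$
By Lemma~\ref{lem:height} and the Cohen-Macaulay property,
$H^i_{\mathfrak a}(R)=0$ for $i\le q$. Therefore the local hypercohomology
$\mathbb H^q_{\mathfrak a}(K^\bullet)$ vanishes. In the spectral sequence
$$
E_2^{i,j}=H^i_{\mathfrak a}(H^j)\ \Longrightarrow\
\mathbb H^{i+j}_{\mathfrak a}(K^\bullet)
$$
we thus have $E^{0,q}_\infty=0$. For $i\ge2$, the module $E^{0,q}_{i+1}$ is
the kernel of a map from $E^{0,q}_i$ to a subquotient of
$H^i_{\mathfrak a}(H^{q-i+1})$. It follows that $H^0_{\mathfrak a}(H^q)$ is
killed by the product of the annihilators of $H^1,\ldots,H^{q-1}$. So $H^q$ is
killed by the power of $X_0$ with exponent
$$
d^{q+1}+\sum_{j=1}^{q-1}N_j\le d^{q+1}+2\,\frac{d^{q+1}-d^2}{d-1}
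\le2d^{q+1}-d^2\le N_q.\qedhere
$$
\end{proof}

\begin{corollary}\label{cor:div}
Let $\alpha\in\Om^q_A$ with $q\ge1$ and $\ud f\wedge\alpha\equiv0\pmod f$. Then
$\alpha=\ud f\wedge\beta+f\gamma$ with polynomial forms $\beta,\gamma$ of
degree at most $\deg\alpha+N_q-\deg f$.
\end{corollary}
\begin{proof}
Homogenize the coefficients of $\alpha$ to a common degree. Since $X_0$ is a
nonzerodivisor in $R$, the resulting form $\tilde\alpha$ is a cocycle in $K^q$.
By Lemma~\ref{lem:koszul},
$X_0^{N_q}\tilde\alpha=\ud'F\wedge\tilde\beta+F\tilde\gamma$ with homogeneous
$\tilde\beta$ and $\tilde\gamma$. Now set $X_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Since $\om$ is closed, $s\,\ud f\wedge\alpha=f\,\ud\alpha$. Write
$\alpha=\ud f\wedge\beta+f\gamma$ as in Corollary~\ref{cor:div}. If $s=1$, the
residue is represented by $\beta|_X$, and $\deg\beta\le\deg\om+N_q$. If
$s\ge2$, then $\om$ is cohomologous to
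$$
\om+\frac1{s-1}\,\ud\Big(\frac\beta{f^{s-1}}\Big)
=\frac{\gamma+\frac1{s-1}\ud\beta}{f^{s-1}},
$$
which has degree at most $\deg\om+N_q$. The claim follows by induction on $s$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $n\ge2$, $d\ge3$, and $0\le p<n$. Every smooth hypersurface
$X\subseteq\C^n$ of degree at most $d$ satisfies
$$
\deg\Hdr^p(X)\le2(p+1)\,d^{\min\{n,p+2\}}.
$$
\end{theorem}
\begin{proof}
Each class is the residue of a form \eqref{eq:GDD} with $q=p+1$.
Theorem~\ref{thm:res} gives the bound $(p+1)(1+N_{p+1})$.
\end{proof}

\begin{example}
For $\Hdr^1$ of a smooth plane cubic, the bound $3528$ of \cite{sch:hyp}
becomes $36$. For $\Hdr^1$ of a smooth hypersurface in any dimension we obtain
$4d^3$.
\end{example}

\section{Lower Bounds}
\begin{theorem}\label{thm:lower}
Let $n\ge2$, $0\le p<n$, and $d\ge6$. Put $r:=\min\{n,p+2\}$ and
$e:=\lfloor d/3\rfloor$. There is a smooth hypersurface $X\subseteq\C^n$ of
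degree at most $d$ with
$$
\deg\Hdr^p(X)\ge(r-1)\big((e-1)e^{r-1}+1\big)\ge\frac{r-1}2\,e^r.
$$
\end{theorem}

We construct a nonzero homology class that has extremely small representatives
far out on $X$. Replacing $X$ by $X\times\C$ does not change
$\deg\Hdr^p(X)$, so we may assume $n=r$. Put $m:=r-1$, so that
$p\in\{m-1,m\}$, and put $L:=(e-1)e^m$.

We start from the example of Masser and Philippon for the Nullstellensatz
(see \cite{brow,kol:88}). In the variables $T,Y_1,\ldots,Y_m$ let
$$
g_0:=Y_m^e,\qquad g_1:=T^{e-1}Y_1-1,\qquad
g_i:=Y_i-Y_{i-1}^e\quad(2\le i\le m).
$$
These polynomials have degree $e$ and no common zero. Write
$g=(g_0,\ldots,g_m)$. For a general cubic form $Q$ in $m+1$ variables,
Bertini's theorem shows that
$$
X:=\mZ(Q\circ g)\subseteq\C^{m+1}
$$
is a smooth hypersurface. Its degree is at most $3e\le d$.

\begin{lemma}\label{lem:param}
Let $\mathbb B\subseteq\C^m$ be a ball. There are holomorphic maps $Y^0(s)$,
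$Y^1(s,w)$, and $\sigma(s,w)\ne0$, defined for $w\in\mathbb B$ and all $s$ in
a disc around $0$, such that
$$
\Phi(s,w):=\big(1/s,\ Y^0(s)+s^LY^1(s,w)\big)
$$
satisfies $g(\Phi(s,w))=s^L\sigma(s,w)\cdot(1,w)$ for $s\ne0$.
\end{lemma}
\begin{proof}
For $T=1/s$, the equations $g_i=s^La_i$, $1\le i\le m$, have the solution
$$
Y_1=s^{e-1}(1+s^La_1),\qquad Y_i=Y_{i-1}^e+s^La_i.
$$
Thus $Y_i\equiv s^{(e-1)e^{i-1}}\pmod{s^L}$ in $\C[s,a]$. It follows that
$g_0=s^L(1+sP(s,a))$ for a polynomial $P$. By the implicit function theorem,
the equation $\sigma=1+sP(s,\sigma w)$ has a holomorphic solution with
$\sigma(0,w)=1$, for $s$ small and $w$ near the closure of $\mathbb B$.
Substitute $a=\sigma w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\overline V\subseteq\proj^m$ be the smooth cubic defined by $Q$, and let
$V=\{w\in\C^m\mid Q(1,w)=0\}$ be its affine part. The primitive part of
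$H^{m-1}(\overline V)$ has dimension $(2^{m+1}+2(-1)^{m+1})/3>0$. For $m=1$ we
mean by this the functions with sum zero. Choose a primitive class
$\theta\ne0$.

By the Lefschetz theorems, the kernel of $H^{m-1}(\overline V)\to H^{m-1}(V)$
consists of the multiples of the hyperplane class, and so does not contain
$\theta$. Hence there is an $(m-1)$-cycle $\gamma$ in $V$, of degree zero if
$m=1$, with $\int_\gamma\theta\ne0$. Write $\gamma=\partial\Sigma$ for a smooth
chain $\Sigma$ in a ball $\mathbb B\subseteq\C^m$, and take $\Phi$ from
Lemma~\ref{lem:param}. It maps $\{s\}\times\gamma$ into $X$.

\emph{The case $p=m-1$.} The map $X\to\overline V$ induced by $g$ sends the
cycle $\Phi(\{s\}\times\gamma)$ to $\gamma$. Let $\om$ be a polynomial form on
$\C^{m+1}$ of degree $\nu$ whose restriction to $X$ represents the pull-back
of $\theta$. The coefficients of $\ud\om$ have degree $\le\nu-m$. For fixed
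$s$ we have $\Phi^*\ud T=0$ and $\Phi^*\ud Y_i=\Oh(|s|^L)$. By Stokes' theorem,
$$
0\ne\int_\gamma\theta=\int_{\{s\}\times\Sigma}\Phi^*\ud\om
=\Oh\big(|s|^{mL-(\nu-m)}\big)\qquad(s\to0).
$$
Hence $\nu\ge m(L+1)$.

\emph{The case $p=m$.} The map $g$ sends $X$ into the punctured cone over
$\overline V$, which is a $\C^*$-bundle. Since $\theta$ is primitive, the
Gysin sequence of this bundle yields a class $\Theta$ of degree $m$ on the
punctured cone whose fibre integral is $\theta$. On
$\{|s|=\eps\}\times\gamma$, the map $g\circ\Phi$ is homotopic to
$(s,w)\mapsto s^L(1,w)$. So the integral of $g^*\Theta$ over
$\Phi(\{|s|=\eps\}\times\gamma)$ is $\pm L\int_\gamma\theta$.

Let $\om$ of degree $\nu$ represent $g^*\Theta$. Then
$\ud\om=a\,\ud T\wedge\ud Y_1\wedge\cdots\wedge\ud Y_m$ with
$\deg a\le\nu-m-1$, and
$$
0\ne L\int_\gamma\theta=\pm\int_{\{|s|=\eps\}\times\Sigma}\Phi^*\ud\om
=\Oh\big(\eps^{-(\nu-m-1)}\cdot\eps^{-1}\cdot\eps^{mL}\big)\qquad(\eps\to0).
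$$
Again $\nu\ge m(L+1)$.
\end{proof}

\section{Arbitrary Codimension}\label{sec:gen}
From now on, $X\subseteq\C^n$ is smooth of pure dimension $m\ge1$ and degree
$D$, and $0\le p\le m$. Since linear spaces are trivial cases, we assume
$D\ge2$.

\begin{theorem}\label{thm:gen}
We have $\deg\Hdr^p(X)\le2(p+1)D(D-1)^m$.
\end{theorem}

We will turn a \v Cech-de Rham cocycle into a global form in $p$ steps, each
of which costs one application of the Nullstellensatz. As in \cite{sch:gen},
we use general projections onto hypersurfaces.

Let $\overline X\subseteq\proj^n$ be the closure of $X$. Normalize it, and take
the functorial log resolution with respect to the boundary. We obtain a smooth
projective $\tilde X\supseteq X$ for which $E:=\tilde X\setminus X$ is a simple
normal crossing divisor. The pull-back $H$ of the hyperplane at infinity is
nef and big, and has support $E$. The resolution is only a tool, and no
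invariant of it enters the bound. Put
$$
\mL^j(k):=\Om^j_{\tilde X}(\log E)(kH).
$$
Polynomials of degree $\le k$ are sections of $\mL^0(k)$, the $\ud X_i$ are
sections of $\mL^1(1)$, and $\ud\mL^j(k)\subseteq\mL^{j+1}(k)$. We need the
following facts.
\begin{itemize}
\item[(a)] The hypercohomology of $\mL^\bullet(0)$ is $\Hdr^\bullet(X)$
\cite{del}.
\item[(b)] $H^q(\tilde X,\mL^m(k))=0$ for $q>0$ and $k\ge0$. This is
Kawamata-Viehweg vanishing \cite[Theorem 9.1.18]{laz}, because
$E+kH=\lceil(k+\eps)H\rceil$ for small $\eps>0$.
\item[(c)] A vector field on an open subset of $\overline X$ that preserves
the ideal of the hyperplane at infinity lifts to $\tilde X$. It lifts to the
normalization by \cite{seid}, and to the functorial resolution by
\cite[Corollary 4.7]{gkk}. The lift preserves the ideal of $H$, so it is
tangent to $E$.
\end{itemize}

Call a linear map $\pi=(y_1,\ldots,y_{m+1})\colon\C^n\to\C^{m+1}$
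\emph{admissible} if $y_1,\ldots,y_m$ have no common zero on
$\overline X\setminus X$ and $\pi$ maps $X$ birationally onto its image. The
image is then defined by a squarefree polynomial $f_\pi$ of degree $D$, which
is monic of degree $D$ in the last variable. Put
$$
h_\pi:=(\partial_{m+1}f_\pi)\circ\pi,\qquad
\om_\pi:=\frac{\ud y_1\wedge\cdots\wedge\ud y_m}{h_\pi}.
$$

Let $x\in X$. For general $y_1,\ldots,y_m$, the fibre of $X\to\C^m$ through
$x$ consists of $D$ distinct points, by Bertini's theorem. A general $y_{m+1}$
separates these points. Then $\pi$ is admissible and $h_\pi(x)\ne0$. So the
$h_\pi$, which have degree $D-1$, have no common zero on $X$. With
$N:=2D(D-1)^m$, (N2) gives a finite sum
\begin{equation}\label{eq:unit}
1=\sum_\pi g_\pi h_\pi\quad\text{on }X,\qquad\deg g_\pi\le N-D+1.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $\pi$ be admissible.
\begin{itemize}
\item[(i)] If $\alpha$ is a global section of $\mL^m(k)$, then $\alpha/\om_\pi$
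is a polynomial on $X$ of degree at most $k+D-m-1$. In particular, division by
$\om_\pi$ is a map of sheaves $\Om^m_X\to\Oh_X$.
\item[(ii)] Let $\tau$ be an $(m-1)$-form with constant coefficients, and let
$\alpha$ be a local section of $\mL^m(k)$. Then
$\ud(\alpha/\om_\pi)\wedge\tau$ is a section of $\mL^m(k+D-2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The map $\pi$ extends to a resolution $\tilde X\to\overline Y$ of the
hypersurface $\overline Y=\overline{\pi(X)}\subseteq\proj^{m+1}$. The direct
image of $\Om^m_{\tilde X}$ is contained in the dualizing sheaf of
$\overline Y$. This sheaf is $\Oh_{\overline Y}(D-m-2)$, with $\om_\pi$ as its
generator on the affine part. Since $E\le H$, the quotient $\alpha/\om_\pi$ is
a section of $\Oh_{\overline Y}(k+D-m-1)$. All such sections extend to
$\proj^{m+1}$, since $m\ge1$. The second claim follows because the forms
$\ud X_I$, $|I|=m$, generate $\Om^m_X$.

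(ii) Define a vector field $\xi$ by $\iota_\xi\om_\pi=\tau$. By (i), each
$\xi(X_i)=(\ud X_i\wedge\tau)/\om_\pi$ is a polynomial of degree $\le D-1$.
Consider a chart of $\proj^n$ with coordinates $t=1/X_l$ and $X_i/X_l$. There
$t^{D-2}\xi$ is regular on $\overline X$ and preserves the ideal $(t)$. By (c),
$\xi$ is a section of $T_{\tilde X}(-\log E)((D-2)H)$. Now
$\ud(\alpha/\om_\pi)\wedge\tau=\ud(\iota_\xi\alpha)$, and $\iota_\xi\alpha$ is
a section of $\mL^{m-1}(k+D-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $U\subseteq\tilde X$ be open, and let $c$ be a regular $j$-form on
$U\cap X$. We say that $c$ has \emph{weight} $\le k$ if $c\wedge\ud X_I$ is a
section of $\mL^m(k+m-j)$ over $U$ whenever $|I|=m-j$. Sections of $\mL^j(0)$
have weight $\le0$. Expanding $c$ in the forms $\ud y_J$ and using
\eqref{eq:unit}, we get
\begin{equation}\label{eq:expand}
c=\sum_\pi\sum_{|J|=j}\pm\frac{g_\pi\,c\wedge\ud y_{J'}}{\om_\pi}\,\ud y_J,
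\end{equation}
where $J'$ is the complement of $J$ in $\{1,\ldots,m\}$. If $c$ has weight
$\le k$, then the numerators are sections of $\mL^m(l)$ with
$$
l:=k+m-j+N-D+1.
$$
In particular, by Lemma~\ref{lem:trace}(i), a global $j$-form of weight
$\le k$ has degree at most $(l+D-m-1)+j=k+N$.

Fix an affine cover of $\tilde X$, with \v Cech differential $\check\delta$.
Let $c$ be a \v Cech $q$-cocycle of $j$-forms of weight $\le k$, where $q>0$,
$j<m$, and $k\ge0$. By (b), we have
$g_\pi c\wedge\ud y_{J'}=\check\delta b_{\pi,J}$ for cochains $b_{\pi,J}$ with
values in $\mL^m(l)$. Put
$$
b:=\sum_\pi\sum_{|J|=j}\pm\frac{b_{\pi,J}}{\om_\pi}\,\ud y_J.
$$
This is a cochain of regular forms on the induced cover of $X$, and
$\check\delta b=c$ by \eqref{eq:expand}. For $|I|=m-j-1$,
Lemma~\ref{lem:trace}(ii) shows that $\ud b\wedge\ud X_I$ has values in
$\mL^m(l+D-2)$. Since $l+D-2=(k+N)+m-(j+1)$, the cochain $\ud b$ has weight
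$\le k+N$.

By (a), a class in $\Hdr^p(X)$ is given by a total cocycle
$(c^0,\ldots,c^p)$, where $c^j$ is a $(p-j)$-cochain of $j$-forms of weight
$\le0$. The first nonzero component is a \v Cech cocycle. Subtracting the total
differential of the cochain $b$ above removes this component, and raises the
weight of the next one by at most $N$. After at most $p$ steps we are left
with a global closed $p$-form of weight $\le pN$. Its degree is at most
$(p+1)N$.
\end{proof}

\section{An Exponent Independent of the Dimension}
\begin{theorem}\label{thm:low}
There is a constant $C_m$, depending only on $m$, such that
$\deg\Hdr^p(X)\le C_mD^{p+3}$.
\end{theorem}

The proof of Theorem~\ref{thm:hyp} does not carry over, since $\overline X$
need not be Cohen-Macaulay. Instead we show that all classes of degree $p$
extend to a neighbourhood of $X$ of controlled width. Then we produce
polynomial forms by $L^2$ estimates.

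A general linear map to $\C^{2m+1}$ embeds $X$ as a closed subvariety of
degree $D$, so we may assume $n\le2m+1$. In this section, $C$ denotes positive
integers that depend only on $n$ and may change from line to line. Constants
implied by $\lesssim$ may depend on $X$ and on all choices made, but not on
the point. We write $\br z:=(1+|z|^2)^{1/2}$.

\subsection{Neighbourhoods of the Diagonal}
As in the treatment of Barth's theorem in \cite{ful}, we study the diagonal
$\Delta\subseteq X^{k+1}$. Given $N$, put
$$
Z^k_\eps:=\{(x_0,\ldots,x_k)\in X^{k+1}\mid
\br{x_0}^N\,|(x_1-x_0,\ldots,x_k-x_0)|<\eps\}.
$$

\begin{lemma}\label{lem:diag}
Let $k\ge1$, $j\ge0$, and $j+k\le m+1$. If $N\ge CD^{j+k+1}$, then
$$
\varinjlim_{\eps\to0}H^j(Z^k_\eps,\Delta)=0.
$$
\end{lemma}

We first need a Lefschetz theorem for tubes. For related statements on
neighbourhoods of hyperplane sections, see \cite{bon}. Let $M$ be the total
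space of a hermitian line bundle on a projective manifold $P$, and identify
$P$ with the zero section. For a smooth locally closed subvariety
$Y\subseteq M$, let $Y_\eps$ be its set of points of norm $<\eps$, and put
$$
\mH^j(Y):=\varinjlim_{\eps\to0}H^j(Y_\eps,Y\cap P).
$$

\begin{lemma}\label{lem:lef}
Let $Y$ have pure dimension $a$, and let $Y'$ be the part of $Y$ lying over a
general hyperplane section $P'$ of $P$. Then $\mH^j(Y)\to\mH^j(Y')$ is
injective for $j\le a-2$.
\end{lemma}
\begin{proof}
We use the perverse t-structure \cite[\S4.1]{bbd}. Let
$\kappa\colon Y\setminus P\to Y$ and $\iota\colon Y\to M$ be the inclusions,
and put $\mathcal G:=(R\iota_*\kappa_!\C)|_P$. Since $P$ is compact,
$\mH^j(Y)=\mathbb H^j(P,\mathcal G)$. Since $P'$ is general, restriction to the
part of $M$ over $P'$ commutes with $R\iota_*$. So
$\mH^j(Y')=\mathbb H^j(P',\mathcal G)$.

The map $\kappa$ is affine, so $\kappa_!\C[a]$ is perverse. The functor
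$R\iota_*$ is left t-exact, and restriction to the divisor $P$ has amplitude
$[-1,0]$. Hence $\mathcal G[a-1]\in{}^pD^{\ge0}$. By Artin's vanishing theorem
on the affine variety $P\setminus P'$, we get
$\mathbb H^j_c(P\setminus P',\mathcal G)=0$ for $j\le a-2$. This proves the
lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
\emph{Step 1: Blowing up.} Let $P:=\proj^n\times\proj^{nk-1}$ with the Segre
embedding, and let $M$ be the total space of $\Oh(-N,-1)$. Over
$\C^n\times\proj^{nk-1}$, the points of $M$ are triples
$$
(x,\lambda,u)\in\C^n\times\C\times(\C^{nk}\setminus\{0\})
$$
modulo $(\lambda,u)\sim(\lambda/s,su)$ for $s\in\C^*$. The norm of such a point
is $|\lambda||u|\br x^N$. Write $u=(u^1,\ldots,u^k)$ with $u^i\in\C^n$.

The polynomials $f$ of degree $\le D$ that vanish on $X$ define $X$ as a
scheme. Indeed, the $f_\pi\circ\pi$ of \S\ref{sec:gen} suffice
\cite[Theorem 1]{mum}. Therefore the equations
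\begin{equation}\label{eq:blow}
f(x)=0,\qquad\lambda^{-1}\big(f(x+\lambda u^i)-f(x)\big)=0\quad(1\le i\le k)
\end{equation}
define, as a scheme, the blow-up $B\subseteq M$ of $X^{k+1}$ along $\Delta$.
It is smooth, and $\lambda=0$ defines its smooth exceptional divisor. The
blow-down map
$(x,\lambda,u)\mapsto(x,x+\lambda u^1,\ldots,x+\lambda u^k)$ identifies the
limit in the lemma with $\mH^j(B)$.

We have $\dim B=m(k+1)\ge j+1$. By Lemma~\ref{lem:lef}, it suffices to show
$\mH^j(Y)=0$ for a slice $Y$ of $B$ of dimension $j+1$, cut out by general
hyperplanes of $P$. By Bertini's theorem, $Y$ and its divisor $\lambda=0$ are
smooth. Let $\hat Y$ be the variety of triples lying over $Y$. It is defined
as a scheme by \eqref{eq:blow} and the hyperplanes, hence by polynomials of
degree $\le2D$. These are homogeneous for the action of $\C^*$.

The variety $\hat Y$ arises from $X^{k+1}$, which has degree $D^{k+1}$, as
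follows. We take the preimage under a quadratic map, keep the components not
contained in $\lambda=0$, and intersect with at most $C$ quadrics. By
B\'ezout's inequality, $\hat Y$ and its linear sections have degree at most
$CD^{k+1}$. Below, a \emph{chart} is the intersection of $\hat Y$ with a
hyperplane on which one coordinate of $u$ equals $1$. It is a closed affine
variety.

\emph{Step 2: Curves.} Let $j=0$, so that $Y$ is a curve. Consider a puncture
of $Y$, and choose a chart in which $u$ stays bounded near it. Then $x$ or
$\lambda$ has a pole at the puncture. The function $\lambda$ is not identically
zero there, so it vanishes to order at most $CD^{k+1}$. For $N>CD^{k+1}$, the
norm therefore tends to infinity. Thus the norm is a proper function on $Y$,
and the $Y_\eps$ form a neighbourhood basis of the finite set $Y\cap P$. So
$\mH^0(Y)=0$.

By Lemma~\ref{lem:lef}, it follows that $\mH^0(Y)=0$ for the general slices of
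every positive dimension.

\emph{Step 3: A retraction.} Let $j\ge1$, and let $e$ be the codimension of
$\hat Y$. Let $\mathbf J$ be the vector of all maximal minors of the Jacobian
matrices formed by $\lambda$ and any $e$ of the equations of $\hat Y$. Its
entries have degree $\le CD$, are homogeneous for $\C^*$, and have no common
zero on $\hat Y\cap\{\lambda=0\}$. In each chart, this variety has dimension
$j$ and degree $\le CD^{k+1}$. By (N2), there are $N_1\le CD^{j+k+1}$ and $c>0$
such that
\begin{equation}\label{eq:loj}
\psi:=|\mathbf J|\br x^{N_1}\ge3c\quad\text{on }
\hat Y\cap\{\lambda=0,\ \tfrac12\le|u|\le2\}.
\end{equation}
Where $\mathbf J\ne0$, let $v$ be the shortest tangent vector to $\hat Y$ with
$\ud\lambda(v)=1$. This is a smooth vector field. For bounded $\lambda$ and
$u$, Cramer's rule gives $|v|\lesssim\br x^{CD}/|\mathbf J|$, and $\psi$ has
local Lipschitz constant $\lesssim\br x^{N_1+CD}$.

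Represent the points of $Y_\eps$ by triples $y=(x,\lambda,u)$ with $|u|=1$.
Call $y$ \emph{good} if $\psi(y)\ge2c$. Starting at a good point $y$, follow
the vector field $-\lambda(y)v$. As long as the path stays within distance
$\frac12$ of $y$ and satisfies $\psi\ge c$, its speed is
$\lesssim\eps\br x^{N_1+CD-N}$, with a constant independent of $\eps$. Take
$N\ge2N_1+2CD$. Then, up to time $1$, both the distance travelled and the
change of $\psi$ are $\lesssim\eps$.

So for small $\eps$ the path exists up to time $1$, stays over $Y_{2\eps}$, and
changes $\psi$ by less than $c/2$. At time $1$ it reaches $\lambda=0$, so
\eqref{eq:loj} gives $\psi(y)>5c/2$. Hence the good points form an open and
closed subset of $Y_\eps$, which contains $Y\cap P$. Since $\mH^0(Y)=0$, all
points are good once $\eps$ is small enough.

The paths are equivariant under the unit circle in $\C^*$. They therefore
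define a homotopy, fixed on $Y\cap P$, from the inclusion $Y_\eps\to Y_{2\eps}$
to a map into $Y\cap P$. Thus $\mH^j(Y)=0$.
\end{proof}

\begin{corollary}\label{cor:tube}
Let $N\ge CD^{p+2}$. Each class in $H^p(X)$ extends, for some $\eps>0$, to the
union of the open balls $B_a\subseteq\C^n$ with centre $a\in X$ and radius
$\eps\br a^{-N}$.
\end{corollary}
\begin{proof}
Let $\om_0$ be a closed smooth $p$-form on $X$. Let $\delta$ be the alternating
sum of the pull-backs under the projections $X^{k+1}\to X^k$ that omit one
factor. Shrinking $\eps$ at each step, we construct smooth $(p-k)$-forms
$\om_k$ on $Z^k_\eps$, for $1\le k\le p$, such that
$$
\ud\om_k=\delta\om_{k-1},\qquad\om_k|_\Delta=0,\qquad\delta\om_p=0.
$$
Indeed, once $\om_0,\ldots,\om_{k-1}$ are constructed, $\delta\om_{k-1}$ is a
closed form of degree $j=p-k+1$ whose pull-back to $\Delta$ is zero. By
Lemma~\ref{lem:diag}, its relative cohomology class vanishes for small $\eps$.
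For $k\le p$ this gives $\om_k$. For $k=p+1$ it gives $\delta\om_p=0$.

Now take balls $B_a$ with a still smaller $\eps$. Then
$c_{a_0\cdots a_p}:=\om_p(a_0,\ldots,a_p)$ is defined whenever
$B_{a_0}\cap\cdots\cap B_{a_p}\ne\emptyset$. It is a \v Cech cocycle, so it
defines a class on the union of the balls.

To compute the restriction of this class to $X$, let
$\theta^k_{a_1\cdots a_k}$ be the pull-back of $\om_k$ under the map
$x\mapsto(a_1,\ldots,a_k,x)$ on $X\cap B_{a_1}\cap\cdots\cap B_{a_k}$. Constant
maps pull back forms of positive degree to zero. Hence
$$
\theta^0=\om_0,\qquad
\ud\theta^k=\check\delta\theta^{k-1}\quad(1\le k\le p),\qquad
\check\delta\theta^p=\pm c.
$$
By the \v Cech-de Rham isomorphism, $c$ restricts to $\pm[\om_0]$.
\end{proof}

\subsection{From Tubes to Polynomial Forms}
The following inequality is due to Ji, Koll\'ar, and Shiffman \cite{jks}. We
include the short proof.

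\begin{lemma}\label{lem:jks}
There is a tuple $g$ of polynomials of degree $\le D$ vanishing on $X$ such
that $\dist(z,X)^D\lesssim|g(z)|$ on $\C^n$.
\end{lemma}
\begin{proof}
Fix a general linear map $y\colon\C^n\to\C^m$. For a linear form $\ell$ put
$g_\ell(z):=\prod_{i=1}^D\ell(z-x_i)$, where the $x_i$ are the points of $X$
with $y(x_i)=y(z)$, counted with multiplicity. This is a polynomial of degree
$\le D$ that vanishes on $X$. Take $D(n-1)+1$ forms $\ell$, any $n$ of which
are independent. Given $D$ unit vectors, one of these forms is nonzero on all
of them. By compactness, $\prod_i|z-x_i|\lesssim\max_\ell|g_\ell(z)|$.
\end{proof}

For an integer $W\ge D$ put $\rho:=|g|\br z^W$ and
$T_\eps:=\{z\in\C^n\mid\rho(z)<\eps\}$.

\begin{lemma}\label{lem:L2}
A class in $H^p(X)$ that extends to some $T_\eps$ is represented by a
polynomial form of degree at most $CW$.
\end{lemma}
\begin{proof}
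Call a smooth form $\om$ on $T_\eps$ \emph{tame} if
$\int_{T_\eps}|\om|^2\br z^{-K}<\infty$ for some $K\le CW$. We will shrink
$\eps$ and enlarge $C$ at most $p+2$ times. Note that $\rho$ has local
Lipschitz constant $\lesssim\br z^{2W}$. Also, $T_\eps$ is pseudoconvex, since
$\log\rho$ is plurisubharmonic.

We use H\"ormander's theorem \cite[Theorem 4.4.2]{hor}. On a pseudoconvex open
set with a plurisubharmonic weight $\varphi$, a $\bar\partial$-closed form
$\alpha$ of type $(a,b)$ with $b>0$ and $\int|\alpha|^2e^{-\varphi}<\infty$
equals $\bar\partial u$ for some $u$ with
$\int|u|^2e^{-\varphi}\br z^{-4}<\infty$.

\emph{Step 1: A tame representative.} We have $\rho=|w|$ for a polynomial map
$w$. Choose a smooth compactification of $\C^n$ with simple normal crossing
boundary, on which both $z$ and $w$ extend to morphisms to projective spaces.
The condition $|w|<\eps$ defines an open subset $U$ of it, in which
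$T_{\eps/2}$ is relatively compact. Our class is represented by a closed
$C^\infty$ form $\om$ on $U$ with logarithmic poles along the boundary
\cite[Chapter 3, \S5]{gh}.

Let $\zeta_1\cdots\zeta_s=0$ be a local equation of the boundary. Then
$\br z^{-1}\lesssim|\zeta_1\cdots\zeta_s|$, and the forms $\br z^{-1}\ud z_i$
are bounded combinations of logarithmic forms. So for each constant form
$\tau$ of degree $2n-p$, the density of $\br z^{-2n-1}\om\wedge\tau$ in the
coordinates $\zeta$ is $\lesssim|\zeta_1\cdots\zeta_s|^{-1}$. This is locally
integrable, and hence
$$
\int_{T_{\eps/2}}|\om|\br z^{-2n-1}<\infty.
$$

Put $r(z):=c\br z^{-2W}$ with $c>0$ small. For $|v|\le1$, the maps
$z\mapsto z+r(z)v$ send $T_{\eps/4}$ into $T_{\eps/2}$. They are homotopic to
the inclusion and have bounded derivatives. The average over $v$ of the
pull-backs of $\om$ thus represents our class on $T_{\eps/4}$. Its norm at $z$
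is
$$
\lesssim r(z)^{-2n}\int_{|z'-z|\le r(z)}|\om|\lesssim\br z^{4nW+2n+1},
$$
so it is tame.

\emph{Step 2: A holomorphic representative.} Let $\om$ be closed and tame, and
let $\om^{a,b}$ be its nonzero component with the largest $b$. Then
$\bar\partial\om^{a,b}=0$. If $b>0$, solve $\bar\partial u=\om^{a,b}$ by
H\"ormander's theorem, taking the solution of least norm for a weight
$\br z^{-K}$ with $K\le CW$.

Let $\vartheta$ be the Euclidean formal adjoint of $\bar\partial$. Minimality
gives $\vartheta(\br z^{-K}u)=0$. So $u$ is smooth by ellipticity, and
$|\vartheta u|\lesssim|u|$. For compactly supported $\chi$ we have the standard
$L^2$ estimate
$$
\|\nabla(\chi u)\|\lesssim\|\bar\partial(\chi u)\|+\|\vartheta(\chi u)\|.
$$
Apply it to $\chi=\chi_0(\rho/\eps)\,\chi_0(|z|/R)\,\br z^{-K-2W}$, where
$\chi_0$ is a cut-off function equal to $1$ on $[0,\frac12]$ and to $0$ on
$[\frac34,\infty)$. Letting $R\to\infty$ shows that $\ud u$ is tame on
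$T_{\eps/2}$.

Replacing $\om$ by $\om-\ud u$ lowers $b$. After at most $p$ steps, $\om$ is
closed of type $(p,0)$, hence holomorphic.

\emph{Step 3: Extension.} Let $h$ be a coefficient of $\om$, and put
$\chi:=\chi_0(\rho/\eps)$. On the support of $\bar\partial\chi$ we have
$|g|^{-1}\lesssim\br z^W$. So H\"ormander's theorem on $\C^n$, with
$\varphi=2n\log|g|+K\log\br z$ and a suitable $K\le CW$, gives a function $v$
with
$$
\bar\partial v=h\,\bar\partial\chi,\qquad
\int_{\C^n}|v|^2|g|^{-2n}\br z^{-K-4}<\infty.
$$
Near a point $x\in X$, the function $v$ is holomorphic and
$|g(z)|\lesssim|z-x|$. Finiteness of the integral forces $v(x)=0$. So the
entire function $\chi h-v$ agrees with $h$ on $X$. Since $|g|\lesssim\br z^D$,
it is square integrable against $\br z^{-CW}$, and is thus a polynomial of
degree $\le CW$. Replacing all coefficients of $\om$ in this way does not
change $\om|_X$.
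\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $N=CD^{p+2}$ as in Corollary~\ref{cor:tube}, and put $W:=DN$. By
Lemma~\ref{lem:jks}, the points of $T_\eps$ satisfy
$\dist(z,X)\lesssim\eps^{1/D}\br z^{-N}$, with a constant independent of
$\eps$. For small $\eps$, the set $T_\eps$ is therefore contained in the union
of balls from Corollary~\ref{cor:tube}. So every class extends to some
$T_\eps$, and Lemma~\ref{lem:L2} gives the bound $CDN$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:tube} has the exponent $p+2$ that occurs for hypersurfaces.
The additional factor $D$ in Theorem~\ref{thm:low} comes only from
Lemma~\ref{lem:jks}, and we do not know how to avoid it.
\end{remark}

\begin{remark}
If the components of a smooth variety have different dimensions, one applies
Theorems~\ref{thm:gen} and~\ref{thm:low} to each component and multiplies by
the corresponding idempotent. By \cite{sch:gen}, this adds at most
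$\min\{D^{m+1},(n+1)D^2/4\}$ to the degree. Here $D$ is the sum of the degrees
of the components, $m$ is their largest dimension, and one may assume
$n\le2m+1$.
\end{remark}

\end{document}
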